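\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\En}{\mathcal E}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\title[Uniqueness of microscopic solutions]{Uniqueness of the microscopic solutions of the Boltzmann--Enskog equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The empirical measure of $N$ hard spheres is known to satisfy regularized forms of the Boltzmann--Enskog equation, for almost every initial configuration. We show that it is a weak solution of the equation itself, for every initial configuration and until three spheres meet. We then prove the converse: it is the only non-negative weak solution with the same initial datum whose collision term has a finite second moment in velocity. The exponent two is optimal. For every smaller exponent, there is a system of spheres at rest from which a non-stationary solution emerges.
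\end{abstract}

\maketitle

\section{Introduction}

We study the Boltzmann--Enskog equation for hard spheres of diameter $a>0$ in $\R^3$,
\begin{equation}\label{eq:bee}
\begin{split}
(\partial_t+v\cdot\nabla_x)&f(x,v,t)=\lambda\int_{\R^3\times S^2}dv_*\,d\omega\,[(v-v_*)\cdot\omega]_+\\
&\times\big\{f(x-a\omega,v_*',t)f(x,v',t)-f(x+a\omega,v_*,t)f(x,v,t)\big\}.
\end{split}
\end{equation}
Here $\lambda>0$ is a constant and
\begin{equation}\label{eq:coll}
v'=v-\alpha\omega,\qquad v_*'=v_*+\alpha\omega,\qquad \alpha=(v-v_*)\cdot\omega .
\end{equation}
For the Cauchy problem with integrable data see \cite{Ark,ArkCerc,Cerc}.

Bogolyubov \cite{Bogol} observed that, if $\lambda=Na^2$, equation \eqref{eq:bee} is formally satisfied by
\begin{equation}\label{eq:micro}
\mu_t=\frac1N\sum_{i=1}^N\delta_{z_i(t)},
\end{equation}
where $z_i(t)=(x_i(t),v_i(t))$ are the phase points of $N$ elastic hard spheres. These are the microscopic solutions. The computation is only formal, because it multiplies delta functions at the very instants when they jump.

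Trushechkin \cite{TrushMIAN,TrushKRM} showed that suitable smoothings of \eqref{eq:micro} satisfy the equation up to an error which tends to zero. Pulvirenti and Simonella \cite{PS} proved that the empirical marginals satisfy the BBGKY expansion, and found the corresponding expansion of \eqref{eq:bee} to be ambiguous. The result closest to ours is that of Pulvirenti, Simonella and Trushechkin \cite[Theorem 4.1]{PST}. They expand over partially ordered trees, keep the collisions of each particle $\varepsilon$-separated in time, and obtain \eqref{eq:micro} as a series solution. Grazing collisions are excluded there, in the system and in all its subsystems, and so are simultaneous collisions. None of these works addresses the converse question: does \eqref{eq:bee} force an empirical measure to follow the hard sphere dynamics? The uniqueness theory for measures in \cite{FRS} concerns a model whose collision kernel is smeared in space, and does not apply to \eqref{eq:bee}.

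Our main result (Theorem \ref{th} in Section \ref{sec:main}) answers this question. The collision integral has a meaning, without regularization, for every $\mu_t$ such that $(\partial_t+v\cdot\nabla_x)\mu_t$ is a finite measure. We call $\mu_t$ \emph{of order $p$} if this measure has a finite $p$-th moment in velocity. For every initial configuration, and until some sphere touches two others at once, \eqref{eq:micro} is a weak solution in this class, and it is the exact sum of the $\varepsilon$-separated series for all small $\varepsilon$. \emph{It is the only non-negative weak solution of order $2$ with its initial datum, and this statement is false for every order $p<2$.} The competing solutions need not be atomic, nor have bounded velocities.

The difficulty in the uniqueness proof is that a small mass can act on the spheres through very many collisions, for instance when it is squeezed between two of them. We use a relative energy, in the spirit of \cite{Daf}, with respect to a velocity field which is singular where squeezing is possible. The error terms are controlled by a virial identity, as in \cite{Illner}, and by a weighted interaction functional of the type introduced by Bony \cite{Bony}; see \cite{Ha} for such functionals in Enskog theory. The counterexample is a self-similar cascade which comes down from infinite velocity. A similar dichotomy is known for the spatially homogeneous Boltzmann equation, where uniqueness holds if the energy does not increase \cite{MW} and fails otherwise \cite{Wenn}.

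Section \ref{sec:weak} defines weak solutions and relates them to the tree expansion. Section \ref{sec:uniq} contains the uniqueness argument and Section \ref{sec:cascade} the counterexample. In Section \ref{sec:main} we state and prove the theorem.

\section{Measure valued solutions and tree expansion}\label{sec:weak}

\subsection{The collision measure}

A \emph{line} is a point $\ell=(y,v)\in\R^6$, identified with the free trajectory $x=y+tv$. A function $\psi(t,x,v)$ is thus also a function of $(t,\ell)$, and $\D\psi$ denotes its time derivative at fixed $\ell$. A star marks quantities which refer to a second line $\ell_*$.

There is at most one time at which $|x-x_*|=a$ and $(x-x_*)\cdot(v-v_*)<0$. We call it the \emph{contact time} $\tau=\tau(\ell,\ell_*)$, and put $\tau=\infty$ if there is none. At time $\tau$ we set $\omega=(x_*-x)/a$, so that $\alpha>0$ in \eqref{eq:coll}. We denote by $\ell'$ and $\ell_*'$ the lines which pass at that time through $x$ and $x_*$ with velocities $v'$ and $v_*'$.

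Fix $T>0$, and let $M,\tilde M$ be finite signed Borel measures on $[0,T]\times\R^6$. Define a measure $J[M,\tilde M]$ on pairs of lines by
\begin{equation}\label{eq:Jdef}
\int \phi\,dJ[M,\tilde M]=\iint \phi(\ell,\ell_*)\,\mathbf 1_{\{s<\tau,\ s_*<\tau,\ \tau\le T\}}\,M(ds\,d\ell)\,\tilde M(ds_*\,d\ell_*).
\end{equation}
Let $B_{\rm gain}(M,\tilde M)$ and $B_{\rm loss}(M,\tilde M)$ be its images under $(\ell,\ell_*)\mapsto(\tau,\ell')$ and $(\ell,\ell_*)\mapsto(\tau,\ell)$, and let $B=B_{\rm gain}-B_{\rm loss}$. These bilinear maps are bounded in total variation.

\subsection{Weak solutions}

Given measures $\mu_t(dx\,dv)$, $t\in[0,T]$, let $m_t$ be the image of $\lambda a^{-2}\mu_t$ under $(x,v)\mapsto(x-tv,v)$. We say that $\mu_t$ (or $m_t$, or $M$) is a \emph{weak solution} of \eqref{eq:bee} if $m_t=M([0,t]\times\cdot)$ for a finite signed measure $M$ satisfying
\begin{equation}\label{eq:weak}
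M=M_0+B(M,M),\qquad M_0=\delta_0\otimes m_0 .
\end{equation}
The solution is \emph{non-negative} if $m_t\ge0$ for all $t$, and \emph{of order $p$} if $\int|v|^p\,d|M|<\infty$.

Disintegrate $M=M_\ell(dt)\pi(d\ell)$, where $\pi$ is any $\sigma$-finite measure dominating the marginal of $|M|$. Then $m_t=g(t,\ell)\pi(d\ell)$, where $g(t,\ell)=M_\ell([0,t])$ is right-continuous and of bounded variation in $t$. By Fubini's theorem,
\begin{equation}\label{eq:J}
J:=J[M,M]=\mathbf 1_{\{0<\tau\le T\}}\,g(\tau-,\ell)\,g(\tau-,\ell_*)\,\pi(d\ell)\pi(d\ell_*).
\end{equation}
This measure is symmetric, and it is non-negative if the solution is.

\begin{remark}
Let $\mu_t=f\,dx\,dv$ and let $\pi$ be the Lebesgue measure. The substitution $y_*=y+\tau(v-v_*)+a\omega$ has Jacobian $a^2\alpha$, and turns \eqref{eq:J} into
\[
\lambda^2a^{-2}\,\alpha_+\,f(x,v,\tau)f(x+a\omega,v_*,\tau)\,d\tau\,dx\,dv\,dv_*\,d\omega .
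\]
Hence, for densities, \eqref{eq:weak} is the usual mild form of \eqref{eq:bee} with integrable collision term. In that setting, the idea of estimating the collision term by the transport derivative goes back to the small data theory \cite{Cerc}.
\end{remark}

We write $\av{m_t}{\psi}=\int\psi(t,\ell)\,m_t(d\ell)$.

\begin{proposition}\label{prop:balance}
Weak solutions conserve the mass $\av{m_t}{1}$, and those of order $2$ conserve the energy $\av{m_t}{|v|^2}$. Consider a non-negative solution of order $1$ with bounded energy. Let $\psi=U(t,x)\cdot v+c(t,x)$, with $U$ and $c$ bounded and Lipschitz on $[t_1,t_2]\times\R^3$. Then
\begin{equation}\label{eq:balance}
\av{m_t}{\psi}\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\av{m_t}{\D\psi}\,dt
+\frac1{2a}\int_{t_1<\tau\le t_2}\alpha\,(U-U_*)\cdot(x-x_*)\,dJ ,
\end{equation}
the last integrand being evaluated at time $\tau$.
\end{proposition}

\begin{proof}
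For a solution of order $p$, the function $|v|^p+|v_*|^p$ is $|J|$-integrable by \eqref{eq:Jdef}. So \eqref{eq:weak} can be tested against Borel functions bounded by $C(1+|v|^p)$. The conservation laws follow from the symmetry of $J$. To obtain \eqref{eq:balance}, integrate $g\psi$ by parts in time on each line, and then integrate in $\pi$. Besides the term with $\D\psi$, this gives the integral of $\psi\,dM$ over $(t_1,t_2]\times\R^6$. By \eqref{eq:weak} the latter equals $a^{-1}\int_{t_1<\tau\le t_2}\alpha\,U\cdot(x-x_*)\,dJ$, which we symmetrize.
\end{proof}

\subsection{Series expansion}\label{sec:series}

For $\varepsilon\ge0$, define $B_\varepsilon$ as $B$, but requiring in \eqref{eq:Jdef} that $s+\varepsilon<\tau$ when $s>0$, and $s_*+\varepsilon<\tau$ when $s_*>0$. Set
\begin{equation}\label{eq:terms}
M_0^\varepsilon=M_0,\qquad M_n^\varepsilon=\sum_{j+k=n-1}B_\varepsilon(M_j^\varepsilon,M_k^\varepsilon),\quad n\ge1 .
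\end{equation}
Thus $M_n^\varepsilon$ is a sum over binary trees with $n$ nodes. These correspond bijectively to the partially ordered trees of \cite{PST}: cutting such a tree at the latest collision of its root particle gives an ordered pair of smaller trees. The gain and the loss are the two signs attached to a node. Therefore $\sum_nM_n^\varepsilon([0,t]\times\cdot)$ is the regularized series of \cite[Section 3.2]{PST}, written for $m_t$. In it, any two collisions of a particle, its creation included, are more than $\varepsilon$ apart. By dominated convergence, $M_n^\varepsilon\to M_n^0$ in total variation as $\varepsilon\to0$.

\begin{proposition}\label{prop:series}
For $\varepsilon>0$, only finitely many $M_n^\varepsilon$ are non-zero. If \eqref{eq:weak} has a solution $M$ with finite support, then $\sum_nM_n^\varepsilon=M$ for all small $\varepsilon>0$. In particular, there is at most one such solution.
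\end{proposition}

\begin{proof}
A binary tree of depth $j\ge1$ contributes only at times larger than $(j-1)\varepsilon$. So the sum is finite, and it solves $M=M_0+B_\varepsilon(M,M)$. This equation has only one solution, since its right-hand side up to time $t+\varepsilon$ is determined by $M$ up to time $t$. If $M$ has finite support, the differences $\tau-s$ and $\tau-s_*$ in \eqref{eq:Jdef} take finitely many positive values. Hence $B_\varepsilon(M,M)=B(M,M)$ for small $\varepsilon$.
\end{proof}

\section{Local uniqueness}\label{sec:uniq}

In this section we fix $N$ lines $b_i=(x_i,v_i)$ with $|x_i-x_j|\ge a$ for $i\ne j$. We assume that for each $i$ equality holds for at most one $j$, and that in this case $(x_i-x_j)\cdot(v_i-v_j)\ge0$. We set
\[
x_i(t)=x_i+tv_i,\qquad d(t,x)=\min_i|x-x_i(t)|,\qquad \vartheta=\min(d,1).
\]
Constants $C$ depend only on $a$ and the $b_i$. We denote open balls by $\mathcal B(x,r)$, and by $\Pi_R$ the nearest point projection onto $\{|x|\le R\}$. This map is $1$-Lipschitz and monotone, that is, $(\Pi_Rx-\Pi_R\tilde x)\cdot(x-\tilde x)\ge0$.

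\subsection{A comparison velocity field}

In view of \eqref{eq:balance}, we look for a field $U$ which equals $v_i$ at $x_i(t)$ and points outwards, relative to $v_i$, on the sphere $|x-x_i(t)|=a$. Where several such spheres close in on a point, this may require $U$ to be unbounded.

\begin{lemma}\label{lem:field}
There are $r,\delta_0>0$, a smooth field $u$ on $[0,\delta_0]\times\R^3$ and a locally Lipschitz field $Z$ on $(0,\delta_0]\times\R^3$, both with bounded support, such that:
\begin{enumerate}[(a)]
\item $u(t,x_i(t))=v_i$, and $Z=0$ where $d<r/2$;
\item $|Z|\le Ct^{-2/3}$, and $\D(Z\cdot v)\ge-C(t^{-5/3}|v|+t^{-2/3}|v|^2)$ for almost every $t$ on each line;
\item the field $U=u+Z$ satisfies, whenever $|x-x_*|=a$,
\[
\big(U(t,x)-U(t,x_*)\big)\cdot(x-x_*)\ge-\frac Ct\,\vartheta(t,x)\,\vartheta(t,x_*).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i=\{|x-x_i|=a\}$, and let $\mathcal Q$ be the set of points $q$ which lie in the convex hull of $\{x_i: q\in S_i\}$. If $q=\sum\theta_ix_i$ is such a convex combination, then
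\[
\sum\theta_i|x-x_i|^2=a^2+|x-q|^2 .
\]
So $q$ is the only common point of the spheres through it, and $\mathcal Q$ is finite. No $x_j$ belongs to $\mathcal Q$, because $x_j$ lies on at most one $S_i$.

Choose $r<a/6$ so small that the closed balls of radius $3r$ around the points of $\mathcal Q\cup\{x_1,\dots,x_N\}$ are disjoint, and each of them meets only those $S_i$ which contain its centre. We also require that a point of $\mathcal B(x_i,3r)$ and a point of $\mathcal B(x_j,3r)$ can be at distance $a$ only if $|x_i-x_j|=a$. In the rest of the proof $t$ is small.

\emph{The field $u$.} If $x_i$ lies on no $S_j$, put $u=v_i$ on $\mathcal B(x_i,2r)$. If $|x_i-x_j|=a$, let $X=x_j(t)-x_i(t)$ and $V=v_j-v_i$, so that $X\cdot V\ge0$. On both $\mathcal B(x_i,2r)$ and $\mathcal B(x_j,2r)$ put
\[
u=v_i+\frac{X\cdot V}{|X|^2}\,(x-x_i(t))+\frac{X\times V}{|X|^2}\times(x-x_i(t)).
\]
Then $u(t,x_j(t))=v_j$, and for $x,x_*$ in these two balls
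\begin{equation}\label{eq:affine}
(u(t,x)-u(t,x_*))\cdot(x-x_*)\ge0 .
\end{equation}
Extend $u$ smoothly, with support in $\bigcup_i\mathcal B(x_i,3r)$.

\emph{The field $Z$.} Let $\Sigma$ be the compact set of points of $\bigcup_iS_i$ at distance at least $2r$ from $\mathcal Q\cup\{x_1,\dots,x_N\}$. If $\xi\in\Sigma$, then $\xi\notin\mathcal Q$, so there is a vector $e_\xi$ with $e_\xi\cdot(\xi-x_i)>0$ whenever $\xi\in S_i$. Take a closed ball around $\xi$, of radius less than $r$, on which these inequalities persist and which meets no other $S_i$. Cover $\Sigma$ by the interiors of finitely many such balls, and let $\chi_\xi\ge0$ be smooth and positive exactly on the corresponding interior. For $q\in\mathcal Q$, let $\chi_q\ge0$ be smooth, equal to $1$ on $\mathcal B(q,2r)$ and supported in $\mathcal B(q,3r)$. Set
\[
F(x)=\sum_q\chi_q(x)(x-q)+\sum_\xi\chi_\xi(x)e_\xi .
\]
Then $F=x-q$ on $\mathcal B(q,r)$ and $F=0$ on $\mathcal B(x_j,r)$. Moreover
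\begin{equation}\label{eq:chord}
(x-q)\cdot(x-x_i)=\tfrac12|x-q|^2\qquad\text{for }x,q\in S_i .
\end{equation}
Hence $F(x)\cdot(x-x_i)>0$ on the compact part of $S_i$ which lies outside all the balls $\mathcal B(q,r)$ and $\mathcal B(x_j,2r)$. For $t^{1/3}\le r$ define
\[
Z(t,x)=\begin{cases}t^{-1}\,\Pi_{t^{1/3}}(x-q),&x\in\mathcal B(q,r),\ q\in\mathcal Q,\\ r^{-1}t^{-2/3}F(x),&\text{otherwise.}\end{cases}
\]
The two expressions agree for $|x-q|=r$. Thus $Z$ is $C/t$-Lipschitz in $x$, with $|Z|\le Ct^{-2/3}$ and $|\partial_tZ|\le Ct^{-5/3}$. Cutting a segment at the boundaries of the balls $\mathcal B(q,r)$ and using monotonicity inside them, we get
\[
(Z(t,x)-Z(t,\tilde x))\cdot(x-\tilde x)\ge-Ct^{-2/3}|x-\tilde x|^2 .
\]
This proves (a) and (b).

\emph{The outward condition.} We claim that
\begin{equation}\label{eq:outward}
(U(t,x)-v_i)\cdot n\ge0\qquad\text{if }x=x_i(t)+n,\ |n|=a .
\end{equation}
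If $x\in\mathcal B(x_j,2r)$, then $|x_i-x_j|=a$, and $(u-v_i)\cdot n\ge0$ by \eqref{eq:affine}. Only the terms $\chi_\xi e_\xi$ contribute to $F(x)$. By the choice of their supports, $\chi_\xi(x)\,e_\xi\cdot n\ge0$ for small $t$, and \eqref{eq:outward} follows.

If $x\in\mathcal B(q,r)$, then $u=0$ and $q\in S_i$. By \eqref{eq:chord},
\[
(x-q)\cdot n=\tfrac12|x-tv_i-q|^2+t\,v_i\cdot n .
\]
For $|x-q|\le t^{1/3}$ this gives $Z\cdot n\ge v_i\cdot n$. For $|x-q|>t^{1/3}$ the right-hand side is at least $|x-q|^2/4$, so that $Z\cdot n\ge t^{-1/3}/4\ge v_i\cdot n$.

In the remaining case $F(x)\cdot n$ is bounded below by a positive constant, by compactness. Then $Z\cdot n\ge t^{-2/3}/C$, while $(u-v_i)\cdot n$ is bounded. This proves \eqref{eq:outward}.

\emph{Proof of} (c). If $d<r/2$ at both points, (c) follows from (a) and \eqref{eq:affine}. Otherwise we may assume by symmetry that $d(t,x)\ge r/2$. Translate both points by the vector which takes $x_*$ to the nearest $x_i(t)$. After the translation, the left-hand side of (c) is non-negative by \eqref{eq:outward}. Since $U$ and its Lipschitz constant are bounded by $C/t$, the translation changes that side by at most $C\vartheta(t,x_*)/t$. As $\vartheta(t,x)\ge\min(r/2,1)$, we obtain (c).
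\end{proof}

\subsection{Relative energy}

\begin{proposition}\label{prop:local}
Let $m_t$ be a non-negative weak solution of order $1$ with $m_0=\sum_i\delta_{b_i}$ and $\av{m_t}{|v|^2}\le\av{m_0}{|v|^2}$ for all $t$. Then $m_t=m_0$ on $[0,\delta]$ for some $\delta>0$.
\end{proposition}

\begin{proof}
For small $\delta\le\min(\delta_0,T,1)$ put
\[
\En=\sup_{t\le\delta}\av{m_t}{|v-u|^2},\qquad \eta=|M|\big((0,\delta]\times\R^6\big),\qquad W=\int_{\tau\le\delta}\alpha\,dJ .
\]
We have $\En\le C$, and $\eta\to0$ as $\delta\to0$. The lines other than the $b_i$ have $m_t$-mass at most $\eta$.

\emph{Step 1: displacement.} If $x_i(t)$ is nearest to $x$, then $|u(t,x)-v_i|\le C\vartheta$. Also $\partial_tu+u\cdot\nabla u$ vanishes at $x_i(t)$. Therefore
\begin{equation}\label{eq:Dd}
|\D\vartheta|\le|\D d|\le|v-u|+C\vartheta,\qquad|\D u|\le C(|v-u|+\vartheta).
\end{equation}
Apply \eqref{eq:balance} to $\psi=\min(d,R)^2$, $R\ge1$. For $\rho^2=\sup_{s\le t}\av{m_s}{\psi}$ we get $\rho^2\le2t\rho(\sqrt\En+C\rho)$, whence $\rho\le4t\sqrt\En$. Let $R\to\infty$ and recall that $\vartheta=0$ on the $b_i$. By the Cauchy--Schwarz inequality,
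\begin{equation}\label{eq:disp}
\av{m_t}{d^2}\le16t^2\En,\qquad\av{m_t}{\vartheta}\le4t\sqrt{\eta\En}.
\end{equation}
The second bound passes to the left limit $m_{t-}$. Since mass and energy are bounded, we also have
\begin{equation}\label{eq:disp2}
\av{m_t}{(1+|v|)\vartheta}\le Ct\sqrt\En,\qquad\av{m_t}{(1+|v|)|\D\vartheta|}\le C\sqrt\En .
\end{equation}

\emph{Step 2: exchanged momentum.} Apply \eqref{eq:balance} on $[0,\delta]$ to $\psi=\Pi_R(x)\cdot(v-u)$. We have $\av{m_0}{\psi}=0$, $|\psi|\le(d+C)|v-u|$ and, since $u$ has bounded support,
\[
|\D\psi|\le|v||v-u|+C(|v-u|+\vartheta).
\]
So the collision term in \eqref{eq:balance} is at most $C\sqrt\En$, uniformly in $R$. Its integrand is non-negative and tends to $\alpha a^2$ as $R\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:W}
W\le C\sqrt\En .
\end{equation}

\emph{Step 3: interaction estimate.} We show that
\begin{equation}\label{eq:inter}
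\int_{\tau\le\delta}\alpha\,\frac{\vartheta\vartheta_*}{\tau}\,dJ\le C(\delta+\sqrt\eta)\,\En .
\end{equation}
For a pair of lines let
\[
k=\mathbf 1_{\{|x-x_*|>a\}}\frac{[(x_*-x)\cdot(v-v_*)]_+}{|x-x_*|},\qquad w=\frac{\vartheta\vartheta_*}{t}.
\]
The distance between two lines is a convex function of time. Hence $k$ is non-increasing and right-continuous in $t$, and it jumps from $\alpha$ to $0$ at time $\tau$. At fixed positions, $k$ is $1$-Lipschitz in $v$. Moreover $k\le(1+|v|)(1+|v_*|)$.

With $g=g(t,\ell)$ and $g_*=g(t,\ell_*)$, the product rule for functions of bounded variation gives
\[
\begin{split}
d(gg_*wk)\le{}&gg_*\,k\,(\D w)_+\,dt-g(\tau-)g_*(\tau-)\,w\,\alpha\,\delta_\tau(dt)\\
&+wk\,\big[g_*(t-)\,dg+g(t)\,dg_*\big].
\end{split}
\]
Integrate over $(s,\delta]$, where $s>0$, and then in $\pi\otimes\pi$. Fubini's theorem applies because the solution is of order $1$. Dropping the non-negative term at time $\delta$, we find
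\begin{equation}\label{eq:three}
\begin{split}
\int_{s<\tau\le\delta}\alpha w\,dJ\le{}&\av{m_s\otimes m_s}{wk}+\int_s^\delta\av{m_t\otimes m_t}{k(\D w)_+}\,dt\\
&+\int_{(s,\delta]\times\R^6}\Theta\,dM,
\end{split}
\end{equation}
where $\Theta(t,\ell)=\int wk\,(m_{t-}+m_t)(d\ell_*)$. By \eqref{eq:disp2}, the first term is at most $Cs\En$. Since $t(\D w)_+\le|\D\vartheta|\vartheta_*+\vartheta|\D\vartheta_*|$, the second is at most $C\delta\En$. By \eqref{eq:weak}, the third equals
\[
\int_{s<\tau\le\delta}\big[\Theta(\tau,\ell')-\Theta(\tau,\ell)\big]\,dJ .
\]
At time $\tau$ the lines $\ell$ and $\ell'$ have the same position, and $|v'-v|=\alpha$. Thus the integrand is at most $\alpha\tau^{-1}\av{m_{\tau-}+m_\tau}{\vartheta}\le8\alpha\sqrt{\eta\En}$. By \eqref{eq:W}, the third term of \eqref{eq:three} is at most $C\sqrt\eta\,\En$. Letting $s\to0$ proves \eqref{eq:inter}.

\emph{Step 4: energy.} Let $\chi$ be the indicator of $\{d\ge r/2\}$. By \eqref{eq:disp} and the boundedness of $u$,
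\[
\av{m_t}{\chi}\le Ct^2\En,\qquad\av{m_t}{\chi|v|}\le Ct\En,\qquad\av{m_t}{\chi|v|^2}\le C\En .
\]
Take $\psi=|u|^2-2U\cdot v$, with $U=u+Z$. Then $|v-u|^2=|v|^2+\psi+2Z\cdot v$ and $\D\psi=-2(v-u)\cdot\D u-2\D(Z\cdot v)$. From Lemma \ref{lem:field}(a),(b) and \eqref{eq:Dd},
\[
\av{m_t}{|Z\cdot v|}\le Ct^{1/3}\En,\qquad\av{m_t}{\D\psi}\le Ct^{-2/3}\En .
\]
Apply \eqref{eq:balance} to $\psi$ on $[s,t]$. By Lemma \ref{lem:field}(c) and \eqref{eq:inter}, the collision term is at most $C(\delta+\sqrt\eta)\En$. As $s\to0$ we have $\int(1+|v|)\,d|m_s-m_0|\to0$, and hence $\av{m_s}{\psi}\to-\av{m_0}{|v|^2}$. Consequently
\[
\av{m_t}{|v-u|^2}\le\av{m_t}{|v|^2}-\av{m_0}{|v|^2}+C(\delta^{1/3}+\sqrt\eta)\,\En .
\]
By the energy inequality, $\En\le C(\delta^{1/3}+\sqrt\eta)\En$, so $\En=0$ for small $\delta$. Then $W=0$ by \eqref{eq:W}. Since $\alpha>0$, the measure $J$ vanishes on $\{\tau\le\delta\}$, and \eqref{eq:weak} gives $m_t=m_0$.
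\end{proof}

\section{Cascades from infinite velocity}\label{sec:cascade}

We now take spheres at rest: $b_i=(x_i,0)$ with $|x_i-x_j|\ge3a$ for $i\ne j$, and $m_0=\sum_i\delta_{b_i}$. Then $M_0$ is a stationary solution. We look for another solution $M=M_0+\Delta$ on a short interval, $T=\delta\le1$. The equation for $\Delta$ is
\begin{equation}\label{eq:Delta}
\Delta=L\Delta+B(\Delta,\Delta),\qquad L\Delta=B(M_0,\Delta)+B(\Delta,M_0).
\end{equation}
All constants in this section are independent of $\delta$.

\subsection{The linearized problem}

We think of a point $(s,\ell)\in(0,\delta]\times\R^6$ as a particle born at time $s$. Its contact times with the different $b_i$ are distinct. Let $\tau$ be the first of them in $(s,\delta]$, and $b_j$ the partner. Define positive operators on measures by
\[
K\delta_{(s,\ell)}=\delta_{(\tau,\ell')}+\delta_{(\tau,b_j')},\qquad A\delta_{(s,\ell)}=\delta_{(\tau,\ell)}+\delta_{(\tau,b_j)},
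\]
both being zero if there is no such contact. So $A$ describes the absorption of the colliding pair, and $K$ the birth of two children: the \emph{scattered} one $\ell'$ and the \emph{struck} one $b_j'$. In $L(\delta_{(s,\ell)}-\delta_{(\tau,\ell)})$ all contacts but the first cancel, and $L\delta_{(\tau,b_j)}=0$. Hence $L(I-A)$ has gain part $K$ and loss part $A$, and
\begin{equation}\label{eq:factor}
(I-L)(I-A)=I-K .
\end{equation}

We use the weight and the norm
\[
\varpi(s,\ell)=\frac{1+|y|}{s}+|v|,\qquad\|E\|=\int\varpi^3\,d|E| .
\]
The weight decreases in $s$. At any contact $y'=y-\tau(v'-v)$, and therefore
\begin{equation}\label{eq:weight}
\varpi(\tau,\ell')+\varpi(\tau,\ell_*')\le C\big(\varpi(\tau,\ell)+\varpi(\tau,\ell_*)\big).
\end{equation}
Since $\varpi(\tau,b_j)\le C\varpi(\tau,\ell)$, the operators $A$ and $K$ are bounded in this norm.

\begin{lemma}\label{lem:K}
There is $\kappa<1$ such that $\|K^nE\|\le C\kappa^n\|E\|$ for all $n$.
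\end{lemma}

\begin{proof}
Let $R=a+\max_i|x_i|$ and $\Lambda\ge\max(2R,R^2/2a)$. A child is born at a point $\bar x$ with $|\bar x|\le R$. It has no further contact with the sphere at which it was born, so it travels a distance at least $a$ before its own collision. Assign to it the value
\[
\Phi=|v|^3\Lambda-|v|^2\,\bar x\cdot v,\qquad \tfrac12\Lambda|v|^3\le\Phi\le2\Lambda|v|^3 .
\]
Suppose that it collides at the point $x$. Write $v=|v|e$ and $e=c_1\omega+c_2\omega^\perp$, with $c_1,c_2\ge0$ and $\omega^\perp$ a unit vector orthogonal to $\omega$. Its children have positions and velocities $(x+a\omega,c_1|v|\omega)$ and $(x,c_2|v|\omega^\perp)$. We have $1-c_1^3-c_2^3\ge c_1^2c_2^2$ and $|e-c_1^3\omega-c_2^3\omega^\perp|=c_1c_2$. So the sum of the values of the children, divided by $|v|^3$, is at most
\[
\Lambda-x\cdot e-\Lambda c_1^2c_2^2+Rc_1c_2\le\Lambda-\bar x\cdot e-a+\frac{R^2}{4\Lambda}\le\Lambda-\bar x\cdot e-\frac a2 .
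\]
Thus, from the first generation on, the total value shrinks at each generation at least by the factor $\kappa=1-a/4\Lambda$. A particle of generation $n\ge2$ whose parent has velocity $v$ is born after time $a/|v|$, so its weight $\varpi$ is at most $C|v|$. This proves the bound for Dirac masses, and hence in general.
\end{proof}

\subsection{A self-similar cascade}

The linearized problem has non-trivial solutions of infinite norm. We obtain one from a circuit of spheres which splits a beam in two, and returns both parts to the starting point with little loss of energy.

\begin{lemma}\label{lem:cascade}
For every $p<2$ there are $N$, positions $x_i$ as above, an exponent $\gamma$ with $\max(p,3/2)<\gamma<2$, and a measure $G_0\ge0$ with $KG_0=G_0$, such that $\Delta_0=(I-A)G_0$ has the following properties for $0<t\le\delta$:
\begin{enumerate}[(a)]
\item $|y|+s|v|\le C$ on the support of $\Delta_0$, and $|\Delta_0|((0,t]\times\R^6)\le Ct^\gamma$;
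\item $\Delta_0((0,t]\times\{b_i\})\le-t^\gamma/C$ for every $i$;
\item for every $x\in\R^3$, the lines other than the $b_i$ which are at distance $a$ from $x$ at time $t$ carry no $|\Delta_0|$-mass.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The circuit.} We work in a plane. Let $P_0=(-1,0)$, $P_1=(0,0)$ and $P_\pm=(1,\pm1)$, and draw the oriented edges $P_0P_1$ and $P_1P_\pm$. Join $P_\pm$ to $P_0$ by a smooth arc with initial direction $(1,\pm1)$ and final direction $(1,0)$. Divide each arc into $n$ equal parts and replace it by the inscribed polygonal line. This gives two oriented loops with the common edge $P_0P_1$. Each turns by $\pi/4$ at $P_1$ and by $O(1/n)$ at its other vertices.

Perturb the new vertices slightly, so that all vertices are distinct, no three are collinear, and no three form a right angle other than $P_+P_1P_-$. This can be done one vertex at a time, since each has to avoid finitely many lines and circles. Let $\beta_\pm$ be the product of the cosines of the turning angles of each loop. Then $\beta_\pm<2^{-1/2}$, and $\beta_\pm\to2^{-1/2}$ as $n\to\infty$. The exponent $\gamma$ defined by
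\[
\beta_+^\gamma+\beta_-^\gamma=1
\]
is therefore less than $2$ and tends to $2$. Fix $n$ so large that all turning angles are acute and $\gamma>\max(p,3/2)$.

Each vertex $P\ne P_1$ has one outgoing edge, with unit direction $\omega_P$. The line through $P$ orthogonal to $\omega_P$ contains no other vertex. Dilate the figure until each vertex is at distance more than $5a$ from all the other vertices, and from all the edges and orthogonal lines not containing it. Let $\omega_{P_1}$ be the direction of $P_1P_+$, and for every vertex $P$ put a sphere at $x_P=P+a\omega_P$.

A particle travelling along an edge which ends at $P$ has its first contact exactly at $P$, with the sphere $x_P$ and with $\omega=\omega_P$. The struck child follows the edge of direction $\omega_P$, and the speed is multiplied by the cosine of the turning angle. The scattered child leaves $P$ orthogonally to $\omega_P$, with non-zero speed. If $P\ne P_1$, it never collides again. If $P=P_1$, it follows the edge $P_1P_-$, and the speed is multiplied by $2^{-1/2}$.

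\emph{The measure.} Call \emph{emission} the birth of a struck child at $x_{P_0}$. An emission at time $s$ with speed $V$ causes two new ones, at times $s+l_\pm/V$ and with speeds $\beta_\pm V$. Here $l_\pm>0$ are constants. In terms of $\theta=sV$, these two maps are
\[
(V,\theta)\mapsto(\beta_\pm V,\,h_\pm(\theta)),\qquad h_\pm(\theta)=\beta_\pm(\theta+l_\pm).
\]
Let $\nu$ be the law of $\sum_{j\ge1}\beta_{\sigma_1}\cdots\beta_{\sigma_j}l_{\sigma_j}$, where the $\sigma_j=\pm$ are independent with probabilities $\beta_\pm^\gamma$. It has compact support in $(0,\infty)$, and $\nu=\sum_\pm\beta_\pm^\gamma\,\nu\circ h_\pm^{-1}$. So the measure $V^{-\gamma-1}dV\,\nu(d\theta)$ is the sum of its images under the two maps.

Distribute emissions according to this measure. Let $G_0$ be the distribution of these emissions together with all their descendants, the next emissions and their progeny being excluded. Then $KG_0=G_0$, and this remains true after restriction to times in $(0,\delta]$.

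For fixed $\theta$, each of the finitely many particles involved follows a line $(y,Ve)$, with $e\ne0$. Its times of birth and absorption are constant multiples of $1/V$. These constants, as well as $y$ and $e$, are bounded and do not depend on $V$. Integration in $V$ gives (a). It also gives (b), because every sphere is hit. Finally, $|y+tVe-x|=a$ holds for at most two values of $V$, which gives (c).
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{prop:nonuniq}
For the configuration of Lemma \ref{lem:cascade} and small $\delta$, there is a non-negative, non-stationary weak solution on $[0,\delta]$ with datum $m_0$, of every order less than $\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} At a contact we have $\tau|v|\le|y|+a+|y_*|+\tau|v_*|$. If $\ell$ comes from the support of $\Delta_0$, then $|y|\le C$, and so $\varpi(\tau,\ell)\le C\varpi(\tau,\ell_*)$. By \eqref{eq:weight}, all four lines of the collision then have weight at most $C\varpi(s_*,\ell_*)$. If both particles come from $\Delta_0$, these weights are at most $C\min(1/s,1/s_*)\le C(ss_*)^{-1/2}$. Note also that
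\begin{equation}\label{eq:massE}
|E|((0,t]\times\R^6)\le t^3\|E\| .
\end{equation}
Together with Lemma \ref{lem:cascade}(a), this gives
\begin{equation}\label{eq:bilinear}
\begin{gathered}
\|B(\Delta_0,\Delta_0)\|\le C\Big(\int s^{-3/2}\,d|\Delta_0|\Big)^2\le C\delta^{2\gamma-3},\\
\|B(\Delta_0,E)\|+\|B(E,\Delta_0)\|\le C\delta^\gamma\|E\|,\qquad\|B(E,\tilde E)\|\le C\delta^3\|E\|\|\tilde E\|.
\end{gathered}
\end{equation}
The same bounds hold for $B_{\rm gain}$, and with $|\Delta_0|$ in place of $\Delta_0$. By Lemma \ref{lem:K}, the map
\[
E\mapsto(I-A)(I-K)^{-1}B(\Delta_0+E,\Delta_0+E)
\]
is a contraction of the ball $\|E\|\le1$ for small $\delta$. Let $E$ be its fixed point and $\Delta=\Delta_0+E$. Then $\Delta=(I-A)G$ with $G=G_0+(I-K)^{-1}B(\Delta,\Delta)$, and \eqref{eq:factor} shows that $\Delta$ solves \eqref{eq:Delta}.

So $M=M_0+\Delta$ is a weak solution. It is of every order less than $\gamma$, by Lemma \ref{lem:cascade}(a) and because $\|E\|\le1$. Let $\eta\le C\delta^\gamma$ be the total variation of $\Delta$. By Lemma \ref{lem:cascade}(b) and \eqref{eq:massE},
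\begin{equation}\label{eq:deplete}
1-\eta\le m_t(\{b_i\})\le1-t^\gamma/C+t^3\le1-t^3
\end{equation}
for small $\delta$. In particular, the solution is not stationary.

\emph{Step 2: positivity.} The gain term is
\[
\Gamma:=B_{\rm gain}(M,M)=KG+B_{\rm gain}(\Delta,\Delta).
\]
It differs from $G_0\ge0$ by a measure of finite norm, so its negative part $\Gamma^-$ has finite norm. We show that $\Gamma^-=0$.

Let $H_\ell$ be the image on $(0,\delta]$ of $g(\tau-,\ell_*)\pi(d\ell_*)$ under $\ell_*\mapsto\tau(\ell,\ell_*)$. By \eqref{eq:weak} and \eqref{eq:J}, we can write $\Gamma=\Gamma_\ell(dt)\pi(d\ell)$, and for $\pi$-almost every $\ell$
\begin{equation}\label{eq:stieltjes}
dg(t,\ell)=\Gamma_\ell(dt)-g(t-,\ell)\,H_\ell(dt),\qquad t>0 .
\end{equation}
The measure $H_\ell$ consists of the atoms $m_{\tau-}(\{b_i\})$, placed at the distinct contact times of $\ell$ with the $b_i$, and of a remainder of total variation at most $\eta$. By Lemma \ref{lem:cascade}(c) and \eqref{eq:massE}, an atom of the remainder at time $t$ is at most $t^3$. In view of \eqref{eq:deplete}, no atom of $H_\ell$ exceeds $1$.

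For $\ell\notin\{b_1,\dots,b_N\}$ we have $g(0,\ell)=0$, and the solution of the linear equation \eqref{eq:stieltjes} is
\begin{equation}\label{eq:survival}
g(t,\ell)=\int_{(0,t]}\mathcal S_\ell(s,t)\,\Gamma_\ell(ds),\qquad
\mathcal S_\ell(s,t)=e^{-H_\ell^c((s,t])}\prod_{s<\sigma\le t}\big(1-H_\ell(\{\sigma\})\big),
\end{equation}
where $H_\ell^c$ is the non-atomic part of $H_\ell$. We have $0\le\mathcal S_\ell\le e^\eta$. Moreover $\mathcal S_\ell(s,t)\le2\eta e^\eta$ if $(s,t]$ contains a contact time with some $b_i$. Since $g>0$ on the $b_i$, the negative part of $g$ satisfies $g^-(t,\ell)\le\int_{(0,t]}\mathcal S_\ell(s,t)\,\Gamma_\ell^-(ds)$ on almost every line.

The measure $\Gamma^-$ is dominated by the image of $J^-$, and $J^-$ has density at most $g^-|g_*|+|g|g_*^-$ at time $\tau-$. Insert the bound on $g^-$, and consider a particle distributed according to $\Gamma^-$. Its first contact with one of the $b_i$ is counted with a factor at most $e^\eta$, which contributes at most $e^\eta K\Gamma^-$. Its later contacts with the $b_i$ are fewer than $N$, and are counted with a factor at most $2\eta e^\eta$. The contacts with all other lines contribute at most
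\[
e^\eta\big[B_{\rm gain}(\Gamma^-,|\Delta|)+B_{\rm gain}(|\Delta|,\Gamma^-)\big].
\]
By \eqref{eq:weight} and \eqref{eq:bilinear}, it follows that
\[
\Gamma^-\le K\Gamma^-+\Upsilon,\qquad\Upsilon\ge0,\qquad\|\Upsilon\|\le C\delta^\gamma\|\Gamma^-\| .
\]
Iterating and using Lemma \ref{lem:K}, we obtain $\|\Gamma^-\|\le C\delta^\gamma\|\Gamma^-\|$. Hence $\Gamma^-=0$ for small $\delta$, and $g\ge0$ by \eqref{eq:deplete} and \eqref{eq:survival}.
\end{proof}

\section{Microscopic solutions}\label{sec:main}

\subsection{Main result}

Let $\mathbf z^0=(x_i^0,v_i^0)_{i=1}^N$ be any configuration with $|x_i^0-x_j^0|>a$ for $i\ne j$. Consider its hard sphere motion, with right-continuous velocities. Let $T_*$ be the supremum of the times up to which there are finitely many collisions and no sphere touches two others at once. Grazing collisions and simultaneous collisions of disjoint pairs are allowed. Binary collisions do not accumulate \cite{Vas,Illner}, and $T_*=\infty$ for almost every $\mathbf z^0$ \cite{Alex}; neither fact is used in the proof.

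\begin{theorem}\label{th}
Let $\lambda=Na^2$. For every $\mathbf z^0$ as above and $0<T<T_*$, the following hold on $[0,T]$.
\begin{enumerate}[(i)]
\item The empirical measure \eqref{eq:micro} is a weak solution of \eqref{eq:bee}, of every order.
\item For all small $\varepsilon>0$, the series $\sum_nM_n^\varepsilon$ has finitely many non-zero terms and its sum is this solution. The same is true of $\sum_nM_n^0$ whenever it converges in total variation.
\item The empirical measure is the only non-negative weak solution of order $1$, with datum $\mu_0$, whose energy never exceeds its initial value. In particular, it is the only non-negative weak solution of order $2$ with this datum.
\end{enumerate}
The order $2$ cannot be lowered:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item For every $0\le p<2$ there is a configuration of spheres at rest whose empirical measure is, on any interval $[0,T]$, the datum of a non-stationary non-negative weak solution of order $p$.
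\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\lambda=Na^2$, the measure $m_t$ gives unit mass to each of the $N$ lines followed by the spheres at time $t$. So $M$ is a finite combination of Dirac masses. Let $\pi$ be the counting measure on the lines which occur. Then $g(t-,\ell)$ is $1$ if a sphere follows $\ell$ just before time $t$, and $0$ otherwise. By \eqref{eq:J}, $J$ gives unit mass to the two ordered pairs of incoming lines of each non-grazing collision, and to no other pair. A sphere takes part in at most one collision at a time. Hence $B(M,M)$ is the sum of the jumps $\delta_{(\tau,\ell')}-\delta_{(\tau,\ell)}$ of all the spheres, which is $M-M_0$.

(ii) The first statement follows from (i) and Proposition \ref{prop:series}. Each $M_n^0$ is a finite combination of Dirac masses with integer coefficients. If $\sum_nM_n^0$ converges in total variation, its terms therefore vanish for large $n$. By \eqref{eq:terms} the sum is a solution of \eqref{eq:weak} with finite support, and by Proposition \ref{prop:series} it equals $M$.

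(iii) Let $\tilde M$ be another such solution. Let $t_0$ be the supremum of the $t\le T$ such that $\tilde M=M$ on $[0,t]\times\R^6$. The collision term up to and including time $t_0$ depends only on the solution strictly before $t_0$. So $\tilde M=M$ on $[0,t_0]\times\R^6$. Suppose that $t_0<T$, and move the origin of time to $t_0$. By \eqref{eq:J}, the restriction of $\tilde m_t$ to $[t_0,T]$ is a weak solution. Its datum is the post-collisional configuration of the spheres at time $t_0$, which satisfies the assumptions of Section \ref{sec:uniq} and has the initial energy. By Proposition \ref{prop:local}, both $\tilde m_t$ and $m_t$ are constant for a while after $t_0$. This contradicts the definition of $t_0$. The last statement follows because solutions of order $2$ conserve the energy, by Proposition \ref{prop:balance}.

(iv) Apply Proposition \ref{prop:nonuniq}. The dilation $(t,y,v)\mapsto(ct,y,v/c)$ with $c=T/\delta$ leaves \eqref{eq:weak} and the datum unchanged, and gives a solution on $[0,T]$.
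\end{proof}

\begin{remark}
In \cite{PST} the limit $\varepsilon\to0$ is taken term by term, and the resulting series $\sum_nM_n^0$ is treated as a finite sum. When only finitely many trees contribute, (ii) recovers that formula. The trees, however, also follow fictitious trajectories, to which the bounds on the number of hard sphere collisions do not apply. This is why we sum first, and make no claim that $\sum_nM_n^0$ always converges.
\end{remark}

\begin{remark}
Neither hypothesis of the theorem can be dropped. For general $\lambda$, the measure $M$ associated with \eqref{eq:micro} is multiplied by $\lambda/Na^2$, and $B(M,M)$ by the square of this factor. So (i) forces $\lambda=Na^2$ as soon as a non-grazing collision occurs. Next, suppose that at time $T_*$ a sphere is hit, without grazing, by $j\ge2$ others. By (iii) and \eqref{eq:J}, a non-negative solution of order $2$ on $[0,T_*]$ would give the mass $1-j<0$ to the incoming line of that sphere at time $T_*$. Hence no such solution exists.
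\end{remark}

\subsection{Conclusions}

For microscopic data, and among non-negative solutions of order $2$, the Boltzmann--Enskog equation is equivalent to the hard sphere dynamics. It cannot smear an empirical measure, unless energy is supplied from infinite velocities. Part (iv) shows that this does happen at every lower order. The solutions constructed there have infinite energy at all positive times, because of the particles which leave the circuit. We have not determined whether, in (iii), the energy inequality can be weakened to a mere bound on the energy.

\end{document}
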